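\documentclass[12pt, letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Blow-up with point nonlinearity by completing a square]{Blow-up for the 1D Schr\"odinger equation with point nonlinearity: Proofs by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmer \& Liu \cite{HL} proved that, for $p=3$, every minimal mass blow-up solution of
$$i\partial_t\psi+\partial_x^2\psi+\delta|\psi|^{p-1}\psi=0$$
is a pseudoconformal image of the ground state. We give a short proof that needs no compactness, mass concentration, variational characterization of the ground state, or preliminary proof of finite variance. At minimal mass the energy is a perfect square, and one application of Taylor's formula to $\|\sin(\epsilon x)\psi(t)\|_{L^2}^2$ produces a first-order linear ODE for the initial data. The two identities behind this argument also give, in a few lines each, (1) the sharp Gagliardo-Nirenberg inequality with its optimizers, (2) the critical and supercritical blow-up thresholds, (3) an explicit mass concentration bound, and (4) an exact formula for the $H^1$ distance from a rescaled blow-up solution to the ground state.
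\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the 1D nonlinear Schr\"odinger equation (NLS)
\begin{equation}
\label{E:point}
i\partial_t\psi+\partial_x^2\psi+\delta|\psi|^{p-1}\psi=0, \qquad \psi(x,0)=\psi_0(x),
\end{equation}
in which $p\geq 3$ and the Dirac mass $\delta$ confines the nonlinearity to $x=0$. Holmer \& Liu \cite{HL} developed a blow-up theory for \eqref{E:point} parallel to that of the standard equation
\begin{equation}
\label{E:standard}
i\partial_t\psi+\Delta\psi+|\psi|^{p-1}\psi=0 .
\end{equation}
It culminates in the classification of minimal mass blow-up solutions, Theorem \ref{T:minimal} below. Our main purpose is to give a simpler proof of that theorem. The same tools recover the other theorems proved in \cite{HL}, so we include them as well. Throughout, $\|\cdot\|$ is the norm of $L^2(\mathbb R)$, and $\|u\|_{H^1}^2=\|u\|^2+\|u'\|^2$.

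The scaling $\psi\mapsto\lambda^{1/(p-1)}\psi(\lambda x,\lambda^2t)$ preserves \eqref{E:point}. Its critical Sobolev index is $\sigma_c=\frac12-\frac1{p-1}$, which vanishes when $p=3$. The mass and energy are
$$M(u)=\|u\|^2, \qquad E(u)=\frac12\|u'\|^2-\frac1{p+1}|u(0)|^{p+1}.$$
The only result that we quote is the local theory, which goes back to Adami \& Teta \cite{AT} and is also the starting point of \cite{HL}. Convenient statements are \cite[Theorem 3.1]{Ten} and \cite[Prop.~1.1]{AFH}.

\begin{theorem}[local theory]
\label{T:local}
Each $\psi_0\in H^1$ generates a maximal solution $\psi\in C((T_-,T_+);H^1)$, which satisfies \eqref{E:point} in the sense of distributions and conserves $M$ and $E$. If an endpoint $T_\pm$ is finite, then $\|\psi_x(t)\|\to\infty$ as $t\to T_\pm$.
\end{theorem}

We call $\psi$ an \emph{$H^1$ solution}, and say that it \emph{blows up} at a finite endpoint. The ground state $\varphi_0(x)=2^{1/(p-1)}e^{-|x|}$ gives the solitary wave $e^{it}\varphi_0$, and satisfies
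\begin{equation}
\label{E:norms}
\|\varphi_0\|^2=\|\varphi_0'\|^2=\varphi_0(0)^2=\tfrac12\varphi_0(0)^{p+1}=2^{2/(p-1)}.
\end{equation}
In particular $M(\varphi_0)=2$ and $E(\varphi_0)=0$ when $p=3$.

For \eqref{E:standard}, Weinstein \cite{W} identified the ground state as an optimizer of the Gagliardo-Nirenberg inequality. The point version is \cite[Prop.~1.3]{HL}.

\begin{proposition}[sharp Gagliardo-Nirenberg inequality]
\label{P:GN}
Every $u\in H^1$ obeys $|u(0)|^2\leq\|u\|\,\|u'\|$. The cases of equality are the constant multiples of $e^{-\beta|x|}$, $\beta>0$.
\end{proposition}

Thresholds between global existence and blow-up for \eqref{E:standard} are found in Duyckaerts, Holmer, \& Roudenko \cite{DHR} in a supercritical case, and in Weinstein \cite{W} and Glassey \cite{G} in the critical case. Their counterparts for \eqref{E:point} are \cite[Theorems 1.4, 1.5]{HL}.

\begin{theorem}[$L^2$ supercritical threshold]
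\label{T:super}
Let $p>3$ and $\gamma=(1-\sigma_c)/\sigma_c$. For an $H^1$ solution with $M(\psi)^\gamma E(\psi)<M(\varphi_0)^\gamma E(\varphi_0)$, put
$$\eta(t)=\frac{\|\psi(t)\|^\gamma\|\psi_x(t)\|}{\|\varphi_0\|^\gamma\|\varphi_0'\|}.$$
\begin{enumerate}
\item When $\eta(0)<1$, we have $(T_-,T_+)=\mathbb R$ and $\eta<1$ throughout.
\item When $\eta(0)>1$, both $T_-$ and $T_+$ are finite and $\eta>1$ throughout.
\end{enumerate}
\end{theorem}

\begin{theorem}[$L^2$ critical threshold]
\label{T:critical}
Let $p=3$ and let $\psi$ be a nonzero $H^1$ solution.
\begin{enumerate}
\item When $M(\psi)<2$, the solution is global and
$$0<\big(1-\tfrac12M(\psi)\big)\|\psi_x(t)\|^2\leq 2E(\psi).$$
\item When $E(\psi)<0$, both $T_-$ and $T_+$ are finite.
\end{enumerate}
\end{theorem}

These three statements are treated in \S\ref{S:GN}.

The remaining results concern $p=3$. We measure the inverse width of a solution by
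$$\kappa(t)=\tfrac12|\psi(0,t)|^2 .$$
The definition of the energy then reads
\begin{equation}
\label{E:kappa}
\|\psi_x(t)\|^2=2E(\psi)+2\kappa(t)^2,
\end{equation}
so $\kappa(t)\to\infty$ at a blow-up time. Merle \& Tsutsumi \cite{MT} found that critical blow-up for \eqref{E:standard} concentrates mass. The following is a quantitative form of the point analogue, \cite[Theorem 1.6]{HL}.

\begin{theorem}[mass concentration]
\label{T:conc}
Let $p=3$ and let $\psi$ be an $H^1$ solution. Whenever $\kappa(t)>0$ and $R>0$,
\begin{equation}
\label{E:conc}
\int_{|x|\leq R}|\psi(x,t)|^2\,dx\geq\frac{2-2E(\psi)\kappa(t)^{-2}}{1+(\kappa(t)R)^{-1}}.
\end{equation}
Consequently, if $\psi$ blows up at $T>0$ and $\mu(t)\to+\infty$ as $t\nearrow T$, then
$$\liminf_{t\nearrow T}\int_{|x|\leq\mu(t)/\|\psi_x(t)\|}|\psi(x,t)|^2\,dx\geq M(\varphi_0).$$
\end{theorem}

Merle \cite{M} classified the minimal mass blow-up solutions of \eqref{E:standard}. The result for \eqref{E:point} is \cite[Theorem 1.7]{HL}.

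\begin{theorem}[classification of minimal mass blow-up]
\label{T:minimal}
Let $p=3$. An $H^1$ solution of mass $M(\varphi_0)=2$ that blows up at a time $T>0$ has initial data
$$\psi_0(x)=e^{i\theta}e^{-ix^2/(4T)}\beta^{1/2}\varphi_0(\beta x)$$
for some $\theta\in\mathbb R$ and $\beta>0$.
\end{theorem}

Both proofs are in \S\ref{S:L2}, and neither depends on the other.

The proof of Theorem \ref{T:minimal} in \cite{HL}, the only earlier one we know, adapts the simplification of Merle's argument by Hmidi \& Keraani \cite{HK}. Combet \& Genoud \cite{CG} follow a similar route for the coefficient $|x|^{-b}$ in place of $\delta$. There are four stages. A compactness lemma for rescaled solutions yields mass concentration. Banica's discriminant inequality \cite{B} gives a differential inequality for truncated variances, from which the variance is shown to be finite. The virial identity then shows that $e^{ix^2/(4T)}\psi_0$ is a Gagliardo-Nirenberg optimizer. Finally, the optimizers are found from their Euler-Lagrange equation.

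We use instead one estimate, obtained by completing a square for the function $\sin(\epsilon x)\psi$. It shows both that a localized variance vanishes at time $T$, and that the localization error in the virial identity is negligible all the way up to $T$. Taylor's formula then gives an ODE for $\psi_0$. The proof relies only on the two lemmas of \S\ref{S:identities}, which are established directly at $H^1$ regularity.

Lastly, \cite[Theorem 1.8]{HL} shows by compactness that blow-up solutions of nearly minimal mass are close to a modulated ground state. This turns out to follow from an identity, derived in \S\ref{S:near}.

\begin{theorem}[near minimal mass blow-up]
\label{T:near}
Let $p=3$ and let the $H^1$ solution $\psi$ blow up at $T>0$. For $t$ near $T$, let $\rho(t)=1/\kappa(t)$ and let $\theta(t)$ be a continuous argument of $\psi(0,t)$. Then
\begin{equation}
\label{E:near}
\big\|e^{-i\theta(t)}\rho(t)^{1/2}\psi(\rho(t)x,t)-\varphi_0\big\|_{H^1}^2=M(\psi)-2+2\rho(t)^2E(\psi).
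\end{equation}
In particular, if $\epsilon>0$ and $M(\psi)<2+\epsilon^2$, this $H^1$ distance is at most $\epsilon$ for all $t$ close enough to $T$.
\end{theorem}

Several ingredients have a history. Lemma \ref{L:square} is the classical factorization of the linear $\delta$-well Hamiltonian, and amounts to keeping the remainder in the Cauchy-Schwarz proof of Prop.~\ref{P:GN} in \cite{HL}. Writing an energy as a square is Bogomolny's device, familiar from the self-dual Chern-Simons-Schr\"odinger and Calogero-Moser equations; see Li \& Liu \cite{LL} and G\'erard \& Lenzmann \cite{GL}. Bounded virial weights come from Ogawa \& Tsutsumi \cite{OT}. Lemma \ref{L:virial} is a rearranged special case of the local virial identity of \cite{HL}, for which we give an independent proof. Controlling the gradient away from the blow-up point, and concluding with the pseudoconformal quadratic polynomial in $T$, are ideas of Merle \cite{M}. The threshold proofs in \S\ref{S:GN} are shortened forms of the usual trapping and convexity arguments.

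\section{Two identities}
\label{S:identities}

For $\kappa\geq0$ and $u\in H^1$, define
$$D_\kappa u=u'+\kappa(\sgn x)u .$$
The kernel of $D_\kappa$, for $\kappa>0$, is spanned by $e^{-\kappa|x|}$.

\begin{lemma}[completing the square]
\label{L:square}
For $u\in H^1$ and $\kappa\geq0$,
\begin{equation}
\label{E:square}
\|D_\kappa u\|^2=\|u'\|^2+\kappa^2\|u\|^2-2\kappa|u(0)|^2 .
\end{equation}
In particular, if $p=3$ and $\kappa=\frac12|u(0)|^2$, then
\begin{equation}
\label{E:energy-square}
\|D_\kappa u\|^2=2E(u)+\kappa^2\big(M(u)-2\big).
\end{equation}
\end{lemma}

\begin{proof}
The cross term in $\|D_\kappa u\|^2$ is $\kappa\int(\sgn x)(|u|^2)'=-2\kappa|u(0)|^2$. For \eqref{E:energy-square}, substitute $|u(0)|^2=2\kappa$ and $\|u'\|^2=2E(u)+2\kappa^2$.
\end{proof}

\begin{lemma}[virial identity with a sine weight]
\label{L:virial}
Let $\psi$ be an $H^1$ solution, let $\epsilon>0$, and set
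$$u=\sin(\epsilon x)\psi, \qquad V_\epsilon(t)=\epsilon^{-2}\|u(t)\|^2, \qquad b_\epsilon(x)=\epsilon^{-1}\sin(\epsilon x)\cos(\epsilon x).$$
Then $V_\epsilon$ is of class $C^2$, and
\begin{align}
\label{E:V1}
V_\epsilon'&=4\Im\int b_\epsilon\bar\psi\psi_x, \\
\label{E:V2}
V_\epsilon''&=8\|\psi_x\|^2-4|\psi(0,t)|^{p+1}+8\epsilon^2M(\psi)-16\|u_x\|^2 .
\end{align}
\end{lemma}

\begin{proof}
Put $v=\cos(\epsilon x)\psi$, $L=\partial_x^2-\epsilon^2$, and $f(t)=|\psi(0,t)|^{p-1}\psi(0,t)$. Multiplying \eqref{E:point} by $\sin(\epsilon x)$ and by $\cos(\epsilon x)$ gives the constant coefficient system
$$u_t=i(Lu-2\epsilon v_x), \qquad v_t=i(Lv+2\epsilon u_x+f\delta).$$
Thus $u,v\in C_tH^1\cap C_t^1H^{-1}$. The $L^2$ inner product of two such functions can be differentiated by the product rule, with integrals read as $H^{-1}$--$H^1$ pairings. Since $L$ is symmetric,
$$V_\epsilon'=4\epsilon^{-1}P, \qquad \text{where } P=\Im\int\bar u v_x,$$
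and this is \eqref{E:V1}.

To differentiate $P$, let $d_hg(x)=\frac{g(x+h)-g(x-h)}{2h}$ and $P_h=\Im\int\bar u\,d_hv$. The operator $d_h$ is antisymmetric and commutes with $L$, so the terms containing $L$ cancel in
\begin{align*}
P_h'&=\Im\int\bar u_t\,d_hv-\Im\int(d_h\bar u)\,v_t \\
&=2\epsilon\Re\int(\bar v_x\,d_hv-\bar u_x\,d_hu)-\Re\big(\bar f\,d_hu(0,t)\big).
\end{align*}
As $h\to0$, we have $d_hu\to u_x$ and $d_hv\to v_x$ in $L^2$, and
$$d_hu(0,t)=\frac{\sin(\epsilon h)}{h}\cdot\frac{\psi(h,t)+\psi(-h,t)}2\to\epsilon\psi(0,t).$$
These limits hold for each $t$, and boundedly on compact time intervals. We may therefore integrate in $t$ and pass to the limit. The limiting integrand is continuous, so $P\in C^1$ and
$$P'=2\epsilon\big(\|v_x\|^2-\|u_x\|^2\big)-\epsilon|\psi(0,t)|^{p+1}.$$
Now \eqref{E:V2} follows from $|u_x|^2+|v_x|^2=|\psi_x|^2+\epsilon^2|\psi|^2$.
\end{proof}

\section{The Gagliardo-Nirenberg inequality and the thresholds}
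\label{S:GN}

Here we derive Prop.~\ref{P:GN} and Theorems \ref{T:super} and \ref{T:critical}. None of them is needed in the later sections.

\begin{proof}[Proof of Prop.~\ref{P:GN}]
For $u\neq0$, the choice $\kappa=\|u'\|/\|u\|>0$ turns \eqref{E:square} into
$$\|D_\kappa u\|^2=2\kappa\big(\|u\|\,\|u'\|-|u(0)|^2\big).$$
This gives the inequality, with equality exactly when $u=u(0)e^{-\kappa|x|}$. Every nonzero multiple of $e^{-\beta|x|}$ is of this form, with $\kappa=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:super}]
We may assume $\psi\neq0$. Scaling multiplies $M$ by $\lambda^{-2\sigma_c}$, and multiplies $E$ and $\|\psi_x\|^2$ by $\lambda^{2-2\sigma_c}$. It thus preserves the hypothesis and $\eta$, and we can arrange that $M(\psi)=M(\varphi_0)$. Then $E(\psi)<E(\varphi_0)$ and $\eta=\|\psi_x\|/\|\varphi_0'\|$.

If $\eta(t)=1$ at some time, Prop.~\ref{P:GN} and \eqref{E:norms} give $|\psi(0,t)|\leq\varphi_0(0)$. Hence $E(\psi)\geq E(\varphi_0)$, a contradiction. So $\eta-1$ keeps its sign, and (1) follows from Theorem \ref{T:local}.

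By \eqref{E:norms}, $4(p+1)E(\varphi_0)=2(p-3)\|\varphi_0'\|^2$. Dropping the last term of \eqref{E:V2}, we find in case (2) that
\begin{align*}
V_\epsilon''&\leq4(p+1)E(\psi)-2(p-3)\|\psi_x\|^2+8\epsilon^2M(\psi) \\
&\leq4(p+1)\big(E(\psi)-E(\varphi_0)\big)+8\epsilon^2M(\psi).
\end{align*}
For small $\epsilon$ this is a negative constant. As $V_\epsilon\geq0$, the interval $(T_-,T_+)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:critical}]
Prop.~\ref{P:GN} gives $|\psi(0,t)|^4\leq M(\psi)\|\psi_x\|^2$. This yields the bound in (1), and hence global existence. In case (2), \eqref{E:V2} gives $V_\epsilon''\leq16E(\psi)+8\epsilon^2M(\psi)$, again a negative constant for small $\epsilon$.
\end{proof}

\section{$L^2$ critical concentration and classification}
\label{S:L2}

From now on $p=3$, $\kappa=\kappa(t)=\frac12|\psi(0,t)|^2$, and $E=E(\psi)$.

\begin{proof}[Proof of Theorem \ref{T:conc}]
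We complete the square with $\sgn x$ replaced by $g(x)=(\sgn x)(1-|x|/R)_+$. Integration by parts on each side of the origin gives
$$0\leq\|\psi_x+\kappa g\psi\|^2\leq\|\psi_x\|^2-2\kappa|\psi(0,t)|^2+\Big(\kappa^2+\frac\kappa R\Big)\int_{|x|\leq R}|\psi|^2 .$$
By \eqref{E:kappa} the first two terms on the right sum to $2E-2\kappa^2$, which proves \eqref{E:conc}. If $R=\mu(t)/\|\psi_x(t)\|$, then \eqref{E:kappa} also shows that $\kappa\to\infty$ and $\kappa R\to\infty$ as $t\nearrow T$.
\end{proof}

We come to the main argument, which uses nothing beyond \S\ref{S:identities}.

\begin{proof}[Proof of Theorem \ref{T:minimal}]
Since $M(\psi)=2$, \eqref{E:energy-square} says that $\|D_\kappa\psi\|^2=2E$ at all times. The function $u=\sin(\epsilon x)\psi$ vanishes at $x=0$, so \eqref{E:square} gives
\begin{equation}
\label{E:key}
\|u_x\|^2+\kappa^2\|u\|^2=\|D_\kappa u\|^2=\big\|\sin(\epsilon x)D_\kappa\psi+\epsilon\cos(\epsilon x)\psi\big\|^2 .
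\end{equation}
The right side is at most $4E+4$ for $0<\epsilon\leq1$ and $0\leq t<T$. For each fixed $t$, it tends to $0$ with $\epsilon$, by dominated convergence. Each term on the left now yields a conclusion.
\begin{enumerate}
\item For fixed $\epsilon$, we have $V_\epsilon(t)\to0$ as $t\nearrow T$, because $\kappa(t)\to\infty$.
\item By \eqref{E:V2}, $V_\epsilon''=16E+16\epsilon^2-16\|u_x\|^2$. This is bounded uniformly in $\epsilon$ and $t$, and tends to $16E$ for each $t$ as $\epsilon\to0$.
\end{enumerate}
Taylor's formula on $[0,T)$ and dominated convergence therefore give
$$V_\epsilon(0)+TV_\epsilon'(0)=-\int_0^T(T-t)V_\epsilon''(t)\,dt\to-8ET^2 \qquad\text{as }\epsilon\to0 .$$

Let $\beta=\kappa(0)$. We have $\|b_\epsilon\psi_0\|^2\leq V_\epsilon(0)$ and $\Im(\bar\psi_0D_\beta\psi_0)=\Im(\bar\psi_0\psi_0')$. Expanding the square and using \eqref{E:V1}, we obtain
$$\|b_\epsilon\psi_0-2iTD_\beta\psi_0\|^2\leq V_\epsilon(0)+TV_\epsilon'(0)+8ET^2\to0 .$$
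Since $b_\epsilon(x)\to x$ pointwise, Fatou's lemma gives $x\psi_0=2iTD_\beta\psi_0$ almost everywhere, that is,
$$\psi_0'=-\Big(\beta\sgn x+\frac{ix}{2T}\Big)\psi_0 .$$
As $\psi_0$ is locally absolutely continuous, $\psi_0(x)=\psi_0(0)e^{-\beta|x|-ix^2/(4T)}$. Finally $|\psi_0(0)|=(2\beta)^{1/2}$ by the definition of $\beta$, and $\beta>0$ because $\psi_0\neq0$. With $\varphi_0=\sqrt2\,e^{-|x|}$, this is the asserted formula.
\end{proof}

\section{$L^2$ critical distance to the ground state}
\label{S:near}

The last theorem needs only Lemma \ref{L:square}.

\begin{proof}[Proof of Theorem \ref{T:near}]
The function $t\mapsto\psi(0,t)$ is continuous, and its modulus tends to infinity. So $\rho$ and $\theta$ are defined and continuous near $T$, and $\rho(t)\to0$. Fix such a time and let $w(x)=e^{-i\theta}\rho^{1/2}\psi(\rho x,t)$. Then
$$w(0)=\sqrt2=\varphi_0(0), \qquad M(w)=M(\psi), \qquad E(w)=\rho^2E(\psi).$$
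Apply \eqref{E:square} to $w-\varphi_0$, which vanishes at the origin, and then \eqref{E:energy-square} to $w$. Since $D_1\varphi_0=0$,
$$\|w-\varphi_0\|_{H^1}^2=\|D_1(w-\varphi_0)\|^2=\|D_1w\|^2=2E(w)+M(w)-2 .$$
This is \eqref{E:near}. Its right side tends to $M(\psi)-2$ as $t\nearrow T$, which gives the final assertion.
\end{proof}

\begin{thebibliography}{DHR08}

\bibitem[AFH21]{AFH} R. Adami, R. Fukuizumi, and J. Holmer, \emph{Scattering for the $L^2$ supercritical point NLS}, Trans. Amer. Math. Soc. \textbf{374} (2021), 35--60; arXiv:1904.09066.

\bibitem[AT01]{AT} R. Adami and A. Teta, \emph{A class of nonlinear Schr\"odinger equations with concentrated nonlinearity}, J. Funct. Anal. \textbf{180} (2001), 148--175.

\bibitem[Ban04]{B} V. Banica, \emph{Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 139--170.

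\bibitem[CG15]{CG} V. Combet and F. Genoud, \emph{Classification of minimal mass blow-up solutions for an $L^2$ critical inhomogeneous NLS}, arXiv:1503.08915.

\bibitem[DHR08]{DHR} T. Duyckaerts, J. Holmer, and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{15} (2008), 1233--1250.

\bibitem[GL22]{GL} P. G\'erard and E. Lenzmann, \emph{The Calogero--Moser derivative nonlinear Schr\"odinger equation}, arXiv:2208.04105.

\bibitem[Gla77]{G} R. T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. \textbf{18} (1977), 1794--1797.

\bibitem[HK05]{HK} T. Hmidi and S. Keraani, \emph{Blowup theory for the critical nonlinear Schr\"odinger equations revisited}, Int. Math. Res. Not. (2005), no. 46, 2815--2828.

\bibitem[HL15]{HL} J. Holmer and C. Liu, \emph{Blow-up for the 1D nonlinear Schr\"odinger equation with point nonlinearity I: Basic theory}, arXiv:1510.03491.

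\bibitem[LL20]{LL} Z. Li and B. Liu, \emph{On threshold solutions of equivariant Chern-Simons-Schr\"odinger equation}, arXiv:2010.09045.

\bibitem[Mer93]{M} F. Merle, \emph{Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power}, Duke Math. J. \textbf{69} (1993), 427--454.

\bibitem[MT90]{MT} F. Merle and Y. Tsutsumi, \emph{$L^2$ concentration of blow-up solutions for the nonlinear Schr\"odinger equation with critical power nonlinearity}, J. Differential Equations \textbf{84} (1990), 205--214.

\bibitem[OT91]{OT} T. Ogawa and Y. Tsutsumi, \emph{Blow-up of $H^1$ solutions for the one-dimensional nonlinear Schr\"odinger equation with critical power nonlinearity}, Proc. Amer. Math. Soc. \textbf{111} (1991), 487--496.

\bibitem[Ten23]{Ten} L. Tentarelli, \emph{A general review on the NLS equation with point-concentrated nonlinearity}, Commun. Appl. Ind. Math. \textbf{14} (2023), 62--84; arXiv:2304.09086.

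\bibitem[Wei83]{W} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

\end{thebibliography}

\end{document}
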